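\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\HM}{\textup{(H2)$_{\mathrm{loc}}$}}
\newcommand{\HG}{\textup{(H4)$_{\mathrm{loc}}$}}

\begin{document}

\title{A short proof of well-posedness for SPDEs\\ with fully local monotone coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $dX=A(t,X)\,dt+B(t,X)\,dW$ in a Gelfand triple $V\subseteq H\subseteq V^*$, where the monotonicity constant of $(A,B)$ may depend on both of the points being compared. R\"ockner, Shang and Zhang proved that it is well posed when $V\subseteq H$ is compact. We give a short proof of their theorem. It rests on one observation: on bounded subsets of $H$, coercivity turns fully local monotonicity into one-sided local monotonicity. Minty's trick can therefore replace the theory of pseudo-monotone operators. Combined with a cut-off of the noise, the same observation constructs strong solutions on the given probability space with no compactness assumption, also for noise depending on the gradient.
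\end{abstract}

\tableofcontents

\section{Introduction}

Fix a Gelfand triple $V\subseteq H\subseteq V^*$. Thus $H$ is a separable Hilbert space, identified with its dual, and $V$ is a reflexive Banach space with a continuous dense embedding into $H$. It follows that $V$ and $V^*$ are separable. We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_*$ for the norms of $H$, $V$, $V^*$, and $(\cdot,\cdot)$, $\la\cdot,\cdot\ra$ for the inner product and the duality. For a second separable Hilbert space $U$, the Hilbert--Schmidt operators from $U$ to $H$ form the space $L_2$, with norm $\|\cdot\|_2$.

Given $T>0$, Borel maps $A:[0,T]\times V\to V^*$ and $B:[0,T]\times V\to L_2$, and a cylindrical Wiener process $W$ on $U$, we study
\begin{equation}\label{spde}
dX(t)=A(t,X(t))\,dt+B(t,X(t))\,dW(t),\qquad X(0)=x\in H.
\end{equation}

The variational theory of Pardoux \cite{P} and Krylov and Rozovskii \cite{KR} solves \eqref{spde} by taking weak limits of Galerkin approximations and identifying them by Minty's trick \cite{M}. Liu and R\"ockner \cite{LR} showed that this still works if
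\[
2\la A(t,u)-A(t,v),u-v\ra+\|B(t,u)-B(t,v)\|_2^2\le [C+\rho(u)+\eta(v)]\,|u-v|^2
\]
in the \emph{one-sided} case $\rho=0$. The \emph{fully local} case, with both $\rho$ and $\eta$ present, was treated for additive noise by Liu \cite{L}. R\"ockner, Shang and Zhang \cite{RSZ} settled it for multiplicative noise, assuming that $V\subseteq H$ is compact. Compactness is also assumed in the versions for L\'evy noise \cite{KM} and fractional noise \cite{SZ}. Agresti and Veraar \cite{AV} avoid it by using maximal regularity, for non-degenerate quasilinear equations in which $V$ is a Hilbert space.

\medskip
Our aim is a simpler proof of the main theorem of \cite{RSZ}, their Theorem 2.6, under its original hypotheses. We also obtain their Theorem 2.8, on continuous dependence, and a stronger form of their Theorem 3.2, on gradient-dependent noise.\footnote{Numbers and comparisons refer to the main text of the arXiv version of \cite{RSZ}. We have not seen the corrections appended to it.}

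The idea is the following. Let $u$ and $v$ lie in a ball of $H$. If $\|u\|$ is much larger than $\|v\|$, coercivity makes the left side of the inequality above negative. Otherwise $\rho(u)$ is controlled by $\|v\|$. So \emph{on balls of $H$ the fully local condition is already one-sided} (Lemma \ref{key}). Globally this is false; see \cite[Section 1.1]{AV} and \cite[Section 6.2]{SZ}.

In Part I we use this to construct probabilistically weak solutions. The proof in \cite{RSZ} shows that $A(t,\cdot)$ is pseudo-monotone and then transfers this property to processes in four steps. One application of Minty's trick replaces both arguments. The preparation is shorter too. A single supermartingale gives all moment bounds. A finite-dimensional approximation in $L^1(0,T;H)$ replaces two tightness proofs, based on the criteria of Aldous, Jakubowski and Simon. Finally, we use Skorokhod's representation theorem in its classical form, and not the variant that keeps the Wiener process fixed.

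In Part II we switch off the noise outside a ball of $H$ in a way that preserves monotonicity. The Galerkin approximations then stay in a deterministic ball, where the argument of \cite{LR} applies. This gives strong solutions without compactness, tightness or the Yamada--Watanabe theorem.

\medskip
Several ingredients are borrowed. An estimate like the one in the proof of Lemma \ref{key}, followed by Fatou's lemma, opens the pseudo-monotonicity argument of Hirano \cite{H} and Shioji \cite{S} that is used in \cite{L,RSZ}. There it serves to extract subsequences bounded in $V$. Our contribution is to read it as a one-sided monotonicity condition and to combine it with the cut-off. Minty's trick with an exponential weight comes from \cite{MS,LR}, the weight in the uniqueness proof is that of \cite{RSZ}, and condition \eqref{Cp} appears in \cite{NS}. The projection estimate in Lemma \ref{tight} is classical, and is used pathwise in \cite{SZ}. The identity in Lemma \ref{cut} is of the kind that underlies the IMS localization formula for Schr\"odinger operators. We do not reprove \cite[Corollary 2.7]{RSZ}, on drifts that are only pseudo-monotone, which is a by-product of their method.

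\medskip
Filtrations satisfy the usual conditions. We put $\Omega_T=\Omega\times[0,T]$, write $\iint$ for the integral over $\Omega_T$ with respect to $\PP\otimes dt$, and denote weak convergence by $\wto$. The time variable is usually suppressed. Constants $C,C_r,\dots$ may vary between occurrences.

\section{Part I}\label{I}

\subsection{Hypotheses and Main Results}

Let $\alpha\in(1,\infty)$, $\alpha'=\alpha/(\alpha-1)$, $\beta,\gamma\ge0$ and $c>0$, and let $f\in L^1(0,T)$ with $f\ge1$. For $u,v\in V$ put
\[
m(u)=f(t)+\|u\|^\alpha,\qquad D(u,v)=2\la A(u)-A(v),u-v\ra+\|B(u)-B(v)\|_2^2 .
\]
Each of the following conditions is required for all $t$ outside a null set and all $u,v,w\in V$.
\begin{itemize}
\item[(H1)] The function $\lambda\mapsto\la A(u+\lambda v),w\ra$ is continuous on $\mathbb R$.
\item[(H2)] $D(u,v)\le[f+\rho(u)+\eta(v)]\,|u-v|^2$, where $\rho,\eta$ are measurable and
\[|\rho(u)|+|\eta(u)|\le C(1+\|u\|^\alpha)(1+|u|^\gamma).\]
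\item[(H2)$'$] For each $R>0$ there is a nonnegative $K_R\in L^1(0,T)$ such that
\[\la A(u)-A(v),u-v\ra\le K_R|u-v|^2\quad\text{if }\|u\|,\|v\|\le R.\]
\item[(H3)] $2\la A(u),u\ra+\|B(u)\|_2^2\le f\,(1+|u|^2)-c\|u\|^\alpha$.
\item[(H4)] $\|A(u)\|_*^{\alpha'}\le C\,m(u)(1+|u|^\beta)$.
\item[(H5)] $\|B(u)\|_2^2\le f\,(1+|u|^2)$, and $B(u_k)\to B(u)$ in $L_2$ whenever $u_k\in V$ and $|u_k-u|\to0$.
\end{itemize}
These are the hypotheses of \cite{RSZ}, after the two functions $f,g$ used there are both replaced by $1+f+g$. We often need (H2) and (H4) only on balls of $H$:
\begin{itemize}
\item[] \HM\quad For each $r$, \ $D(u,v)\le C_r\,(m(u)+m(v))\,|u-v|^2$ if $|u|,|v|\le r$.
\item[] \HG\quad For each $r$, \ $\|A(u)\|_*^{\alpha'}\le C_r\,m(u)$ if $|u|\le r$.
\end{itemize}
Clearly (H2) $\Rightarrow$ \HM\ $\Rightarrow$ (H2)$'$ and (H4) $\Rightarrow$ \HG. Moreover (H3) and \HG\ give
\begin{equation}\label{Bloc}
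\|B(u)\|_2^2\le f\,(1+r^2)+2\|A(u)\|_*\|u\|\le C_r\,m(u)\qquad\text{if }|u|\le r .
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{spde} is an adapted process $X$ with paths in $C([0,T];H)\cap L^\alpha(0,T;V)$ that almost surely satisfies the integrated equation in $V^*$ for all $t$. It is \emph{probabilistically weak} if the filtered probability space and $W$ are part of the solution, and \emph{probabilistically strong} if they are prescribed.
\end{definition}

The definition in \cite{RSZ} also asks that $X\in L^\alpha(\Omega_T;V)\cap L^2(\Omega_T;H)$. This is automatic, by Lemma \ref{mom} with $p=2$.

\begin{theorem}[{\cite[Theorem 2.6]{RSZ}}]\label{main}
Let $V\subseteq H$ be compact and assume \textup{(H1), (H2)$'$, (H3), (H4), (H5)}. For every $x\in H$, equation \eqref{spde} has a probabilistically weak solution, and for every $p\ge2$
\begin{equation}\label{moments}
\E\sup_{t\le T}|X(t)|^p+\E\Big(\int_0^T\|X\|^\alpha dt\Big)^{p/2}<\infty .
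\end{equation}
If \textup{(H2)} holds as well, solutions are pathwise unique and there is a unique probabilistically strong solution $X(\cdot,x)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.8]{RSZ}}]\label{cont}
Under all the hypotheses of Theorem \ref{main}, including \textup{(H2)}, we have for every $p\ge2$
\begin{equation}\label{continuity}
\E\sup_{t\le T}|X(t,x_n)-X(t,x)|^p\to0\qquad\text{whenever }x_n\to x\text{ in }H.
\end{equation}
\end{theorem}

\subsection{Proofs of the Main Results}

Throughout this subsection we assume (H1), (H2)$'$, (H3) and \HG. Further hypotheses are named when they are used. Besides textbook probability, we use two standard facts that are also used in \cite{RSZ}.

\medskip\noindent
\textbf{(F1) It\^o's formula} (\cite{KR}; see also \cite{GS} and \cite[Theorem 4.2.5]{LR2}). Let $X,a,b$ be progressively measurable with values in $V,V^*,L_2$, and let $\|X\|^\alpha+\|a\|_*^{\alpha'}+\|b\|_2^2$ be almost surely integrable on $[0,T]$. Suppose that a.e.\ on $\Omega_T$
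\begin{equation}\label{itoproc}
X(t)=x+\int_0^ta\,ds+\int_0^tb\,dW .
\end{equation}
Then the right side is a continuous $H$-valued version of $X$, and for this version
\[
d|X|^2=\big(2\la a,X\ra+\|b\|_2^2\big)\,dt+2(X,b\,dW).
\]
If the sum above is integrable on $\Omega_T$, the stochastic integral is a martingale.

\medskip\noindent
\textbf{(F2) Equations in $\mathbb R^d$.} Let $\mu(t,y)$ and $\sigma(t,y)$ be Borel, continuous in $y$, and satisfy
\[
2y\cdot\mu+\|\sigma\|_2^2\le f(t)(1+|y|^2),\qquad \sup_{|y|\le r}\big(|\mu|+\|\sigma\|_2^2\big)\le C_rf(t).
\]
Then $dY=\mu(t,Y)\,dt+\sigma(t,Y)\,dw$, with $w$ a finite-dimensional Wiener process, has a weak solution on $[0,T]$ from every point. This is \cite{HS}, after the time change $s=\int_0^tf$, which reduces to $f=1$. If also
\[
2(y-y')\cdot(\mu(y)-\mu(y'))+\|\sigma(y)-\sigma(y')\|_2^2\le C_rf(t)|y-y'|^2\qquad\text{for }|y|,|y'|\le r,
\]
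then there is a strong solution \cite[Theorem 3.1.1]{LR2}.

\medskip
We start with the observation on which the paper rests.

\begin{lemma}\label{key}
For each $r$ there is $C_r$ such that, for a.e.\ $t$ and all $u,v\in V$ with $|u|,|v|\le r$,
\[
D(u,v)>0\quad\Longrightarrow\quad m(u)\le C_r\,m(v).
\]
Consequently, for each $j\in\mathbb N$ there is a nonnegative $\bar K_j\in L^1(0,T)$ such that
\begin{equation}\label{one1}
\la A(u)-A(v),u-v\ra\le\bar K_j\,|u-v|^2\qquad\text{if }|u|,\ |v|,\ m(v)\le j .
\end{equation}
If \HM\ holds, then
\begin{equation}\label{one2}
D(u,v)\le C_r\,m(v)\,|u-v|^2\qquad\text{if }|u|,|v|\le r .
\end{equation}
\end{lemma}

\begin{proof}
Expand
\begin{align*}
D(u,v)={}&\big[2\la A(u),u\ra+\|B(u)\|_2^2\big]+\big[2\la A(v),v\ra+\|B(v)\|_2^2\big]\\
&-2\la A(u),v\ra-2\la A(v),u\ra-2(B(u),B(v))_{L_2}.
\end{align*}
By (H3) and $f\le m(v)$, the first line is at most $-c\,m(u)+C_rm(v)$. By \HG\ and \eqref{Bloc}, the last three terms are at most $C_rm(u)^sm(v)^{1-s}$ with $s=1/\alpha'$, $1/\alpha$ and $1/2$. Young's inequality gives
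\[
D(u,v)\le-\tfrac c2\,m(u)+C_r\,m(v),
\]
which proves the implication. Inequalities \eqref{one1} and \eqref{one2} are trivial unless their left sides are positive. In that case $D(u,v)>0$, and we insert the bound on $m(u)$ into (H2)$'$ or \HM.
\end{proof}

Note that neither \eqref{one1} nor \eqref{one2} involves $\|u\|$.

\medskip
Choose an orthonormal basis $(e_i)$ of $H$ whose span is a dense subspace of $V$. Put $H_n=\operatorname{span}\{e_1,\dots,e_n\}$ and $P_ny=\sum_{i\le n}\la y,e_i\ra e_i$ for $y\in V^*$. Let $Q_n$ be the projection onto the first $n$ vectors of an orthonormal basis of $U$. We identify $W$ with its coordinates in that basis, which form a random element of the Polish space $C([0,T])^{\mathbb N}$. The Galerkin equation in $H_n$ is
\begin{equation}\label{gal}
dX_n=P_nA(X_n)\,dt+G_n\,dW_n,\qquad G_n=P_nB(X_n)Q_n,\qquad X_n(0)=P_nx,
\end{equation}
where $W_n$ is a cylindrical Wiener process.

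For a.e.\ $t$, the map $P_nA$ is continuous on $H_n$. Indeed, let $u_k\to u$ in $H_n$ and let $y$ be a limit point of the bounded sequence $P_nA(u_k)$. For $v\in H_n$ and $0<\varepsilon\le1$, condition (H2)$'$ at $u_k$ and $u-\varepsilon v$ gives $(y-P_nA(u-\varepsilon v),v)\le\varepsilon K_R|v|^2$, with $R$ independent of $\varepsilon$. Hence $y=P_nA(u)$ by (H1). So under (H5), equation \eqref{gal} has a weak solution by (F2).

For a process $X$, put
\[
Z_X(t)=1+|X(t)|^2+\int_0^t\|X\|^\alpha ds,\qquad Z_X^*=\sup_{t\le T}Z_X(t).
\]

\begin{lemma}\label{mom}
Suppose that for some $p\ge2$ and $c_p,C_p>0$
\begin{equation}\label{Cp}
2\la A(u),u\ra+(p-1)\|B(u)\|_2^2\le C_pf\,(1+|u|^2)-c_p\|u\|^\alpha .
\end{equation}
Then every solution $X$ of \eqref{spde} or \eqref{gal} satisfies, for all $t\le T$ and $\lambda>0$,
\[
\E Z_X(t)^{p/2}+\lambda^{p/2}\,\PP(Z_X^*\ge\lambda)\le C(1+|x|^p),
\]
where $C$ depends only on $p,c_p,C_p,f$. Hence $\E(Z_X^*)^{q/2}\le C_q(1+|x|^q)$ for $0<q<p$.
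\end{lemma}

\begin{proof}
Let $Y=1+|X|^2+c_p\int_0^\cdot\|X\|^\alpha ds$, which is comparable to $Z_X$. By (F1), its quadratic variation has density at most $4Y\|B(X)\|_2^2$. So the drift of $Y^{p/2}$ is at most
\[
\tfrac p2Y^{p/2-1}\big[2\la A(X),X\ra+(p-1)\|B(X)\|_2^2+c_p\|X\|^\alpha\big]\le\tfrac p2C_pf\,Y^{p/2}.
\]
Thus $\exp(-\frac p2C_p\int_0^tf)\,Y(t)^{p/2}$ is a nonnegative local supermartingale, and so a supermartingale. This and the maximal inequality give the first estimate. Integration in $\lambda$ gives the second.
\end{proof}

Condition \eqref{Cp} holds for $p=2$ by (H3), and for every $p$ under (H5). In the setting of Theorem \ref{main}, all moments of $Z^*_{X_n}$ are therefore bounded in $n$. In particular
\begin{equation}\label{bound}
\sup_n\iint m(X_n)(1+|X_n|^\beta)<\infty ,
\end{equation}
and $X_n$, $A(X_n)$, $B(X_n)$ are bounded in $L^\alpha(\Omega_T;V)$, $L^{\alpha'}(\Omega_T;V^*)$, $L^2(\Omega_T;L_2)$.

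\begin{lemma}\label{tight}
In the setting of Theorem \ref{main}, the laws of the $X_n$ are tight in $L^1(0,T;H)$.
\end{lemma}

\begin{proof}
The unit ball of $V$ is relatively compact in $H$, so $\delta_k=\sup_{\|v\|\le1}|v-P_kv|\to0$. Split $[0,T)$ into $l$ equal intervals $I_j=[t_j,t_{j+1})$ and put $X_n'=P_kX_n(t_j)$ on $I_j$. Since $P_kP_n=P_{k\wedge n}$, equation \eqref{gal} and the It\^o isometry give, for $t\in I_j$,
\[
\E|P_kX_n(t)-X_n'(t)|\le C_k\,\E\int_{I_j}\|A(X_n)\|_*\,ds+\Big(\E\int_{I_j}\|B(X_n)\|_2^2\,ds\Big)^{1/2}.
\]
Integrate over $I_j$, sum over $j$ and use the Cauchy--Schwarz inequality. Together with $|X_n-P_kX_n|\le\delta_k\|X_n\|$, this yields
\[
\sup_n\iint|X_n-X_n'|\le C\delta_k+C_k\,l^{-1/2}.
\]
The right side can be made arbitrarily small. The paths $X_n'$ lie in a finite-dimensional space that does not depend on $n$, and have bounded first moments. So Lemma \ref{flat} applies.
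\end{proof}

The next lemma is the linear part of the passage to the limit. It will be used in both Parts.

\begin{lemma}\label{lin}
Let $X_n$ be solutions of \eqref{gal} on one probability space, with $X_n\wto X$ in $L^\alpha(\Omega_T;V)$ and $A(X_n)\wto a$ in $L^{\alpha'}(\Omega_T;V^*)$. Let $X$ and $b\in L^2(\Omega_T;L_2)$ be progressively measurable for a filtration in which $W$ is a cylindrical Wiener process. Suppose that $\int_0^tG_n\,dW_n\wto\int_0^tb\,dW$ in $L^2(\Omega;H)$ for each $t$. Then \textup{(F1)} applies to $(X,a,b)$, and the continuous version of $X$ satisfies $X_n(T)\wto X(T)$ in $L^2(\Omega;H)$.
\end{lemma}

\begin{proof}
Let $Y(t)$ be the right side of \eqref{itoproc}. By \eqref{gal}, $(X_n(t),e_i)\wto\la Y(t),e_i\ra$ in $L^1(\Omega)$ for all $t$ and $i$. By Lemma \ref{mom}, $X_n(t)$ is bounded in $L^2(\Omega;H)$, uniformly in $n$ and $t$. As the $e_i$ separate the points of $V^*$, we get $X_n(t)\wto Y(t)$ in $L^2(\Omega;H)$ for every $t$. Testing against bounded functions and integrating in $t$ shows that $X=Y$ a.e. Hence $\int_0^ta\,ds$ is $\mathcal F_t$-measurable for a.e.\ $t$, and by continuity for all $t$. Its left derivative is a progressively measurable version of $a$.
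\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: weak existence and \eqref{moments}]
\emph{Step 1: the limit.} By Lemma \ref{tight} and the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to copies on one probability space such that
\[
(X_n,W_n)\to(X,W)\quad\text{a.s.\ in }L^1(0,T;H)\times C([0,T])^{\mathbb N}.
\]
Give $(X,W)$ the usual augmentation of the filtration generated by $(1_{[0,t]}X,W(\cdot\wedge t))$, and give each $(X_n,W_n)$ its own filtration in the same way. Independence of this random variable from the Wiener increments after $t$ is a property of the joint law, and is preserved under limits. So $W_n$ and $W$ are cylindrical Wiener processes for their filtrations. The left derivative of $\int_0^tX\,ds$ is a progressively measurable version of $X$. The copies $X_n$ lie in the Borel subset $C([0,T];H_n)$ and still solve \eqref{gal}, by Lemma \ref{stoch}(i).

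The moment bounds give $X_n\to X$ in $L^1(\Omega_T;H)$. Along a further subsequence,
\[
|X_n-X|\to0\ \text{ a.e.},\qquad X_n\wto X\ \text{ in }L^\alpha(\Omega_T;V),\qquad A(X_n)\wto a\ \text{ in }L^{\alpha'}(\Omega_T;V^*).
\]
By reflexivity, $\|\cdot\|$ is lower semicontinuous for convergence in $H$. Fatou's lemma thus extends \eqref{bound} to $X$, and $A(X)\in L^{\alpha'}(\Omega_T;V^*)$ by (H4).

We shall use the following consequence of H\"older's inequality: for $1<q<\infty$, the product of a bounded sequence in $L^q$ with a fixed element of $L^{q'}$ is uniformly integrable. In particular $f\,(1+|X_n|^2)=f^{1/2}\cdot f^{1/2}(1+|X_n|^2)$ is uniformly integrable on $\Omega_T$. So (H5) and Vitali's theorem give $G_n\to B(X)$ in $L^2(\Omega_T;L_2)$. By Lemma \ref{stoch}(ii), we may apply Lemma \ref{lin} with $b=B(X)$. By (F1),
\begin{align*}
2\iint\la A(X_n),X_n\ra&=\E|X_n(T)|^2-|P_nx|^2-\iint\|G_n\|_2^2,\\
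2\iint\la a,X\ra&=\E|X(T)|^2-|x|^2-\iint\|B(X)\|_2^2 .
\end{align*}
Since $X_n(T)\wto X(T)$, it follows that
\begin{equation}\label{energy}
\liminf_n\iint\la A(X_n),X_n\ra\ge\iint\la a,X\ra .
\end{equation}

\emph{Step 2: Minty's trick.} Fix $k\in\mathbb N$, a measurable set $S\subseteq\{|X|+m(X)\le k\}$ and $v\in V$. For $0<\varepsilon\le1$ put
\[
z=X-\varepsilon1_Sv,\qquad y_n=\la A(X_n)-A(z),X_n-z\ra .
\]
Choose $j$, independent of $\varepsilon$, so that $|X|+1$, $|z|$ and $m(z)$ are at most $j$ on $S$. At a.e.\ point of $S$ we have $|X_n|\le j$ for large $n$, so \eqref{one1} applies to $X_n$ and $z$. Outside $S$ we have $z=X$, and \eqref{one1} applies with an index that depends on the point. Therefore
\[
\limsup_ny_n\le h:=\varepsilon^2|v|^2\bar K_j1_S\qquad\text{a.e.}
\]
By (H3),
\[
y_n^+\le f\,(1+|X_n|^2)+\|A(X_n)\|_*\|z\|+\|A(z)\|_*\|X_n-z\| .
\]
As $A(z)$ is bounded on $S$ and equals $A(X)$ elsewhere, it lies in $L^{\alpha'}(\Omega_T;V^*)$. So $y_n^+$ is uniformly integrable, and $(y_n-h)^+\to0$ in $L^1(\Omega_T)$. With \eqref{energy} and the weak convergences, we obtain
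\[
\varepsilon\iint1_S\la a-A(X-\varepsilon v),v\ra\le\liminf_n\iint y_n\le\varepsilon^2|v|^2\int_0^T\bar K_j\,dt .
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. By (H1) and bounded convergence, $\iint1_S\la a-A(X),v\ra\le0$. Since $k$, $S$ and $v$ are arbitrary and $V$ is separable, $a=A(X)$ a.e. Thus $X$ solves \eqref{spde}, and Lemma \ref{mom} gives \eqref{moments}.
\end{proof}

Uniqueness and continuous dependence come from one estimate.

\begin{lemma}\label{stab}
Assume \HM. Let $X,X'$ be processes as in \textup{(F1)}, with the same $W$ and initial values $x,x'$, that satisfy \eqref{spde} up to a stopping time $\tau\le T$. Then for all $k,\varepsilon>0$
\[
\PP\Big(\sup_{t\le\tau}|X(t)-X'(t)|\ge\varepsilon\Big)\le C_k\,\varepsilon^{-2}|x-x'|^2+\PP(Z_X^*+Z_{X'}^*\ge k).
\]
In particular, $X=X'$ on $[0,\tau]$ if $x=x'$.
\end{lemma}

\begin{proof}
Let $\sigma=\tau\wedge\inf\{t:Z_X(t)+Z_{X'}(t)\ge k\}$. With the constant $C_r$ of \HM\ for $r=\sqrt k$, put
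\[
\psi(t)=\exp\Big(-C_r\int_0^t\big(m(X)+m(X')\big)\,ds\Big).
\]
By (F1) and \HM, the process $\psi|X-X'|^2$ stopped at $\sigma$ is a nonnegative supermartingale. On $[0,\sigma]$ we have $\psi\ge\exp(-C_r(k+2\int_0^Tf))$, and $\sigma=\tau$ if $Z_X^*+Z_{X'}^*<k$. The maximal inequality gives the estimate. For $x=x'$, let $k\to\infty$.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{main} and \ref{cont}]
Under (H2), Lemma \ref{stab} gives pathwise uniqueness. Weak existence and pathwise uniqueness imply strong existence, by the Yamada--Watanabe theorem \cite[Appendix E]{LR2}. (Theorem \ref{strong} below also gives strong existence, without that theorem.)

Let $x_n\to x$. By Lemma \ref{mom}, the last probability in Lemma \ref{stab}, for the solutions starting from $x_n$ and $x$, is at most $C/k$ uniformly in $n$. Hence $\sup_t|X(t,x_n)-X(t,x)|\to0$ in probability. By Lemma \ref{mom} again, these variables are bounded in $L^q(\Omega)$ for some $q>p$. This proves \eqref{continuity}.
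\end{proof}

\section{Part II}\label{II}

We now drop both (H5) and the compactness of $V\subseteq H$. Thus $B(u)$ may depend on the gradient of $u$, and the spatial domain may be unbounded.

\begin{theorem}\label{strong}
Assume \textup{(H1)}, \HM, \textup{(H3)} and \HG. For every $x\in H$, equation \eqref{spde} has a unique probabilistically strong solution. It depends continuously on $x$, in probability in $C([0,T];H)$. If \eqref{Cp} holds with an exponent $p_0>2$, then \eqref{moments} and \eqref{continuity} hold for $2\le p<p_0$.
\end{theorem}

\begin{corollary}\label{grad}
Assume \textup{(H1)}, \HM, \HG\ and
\[
\la A(u),u\ra\le f\,(1+|u|^2)-L_A\|u\|^\alpha,\qquad\|B(u)\|_2^2\le f\,(1+|u|^2)+L_B\|u\|^\alpha
\]
with $0\le L_B<2L_A$. Then \eqref{spde} has a unique probabilistically strong solution, and \eqref{moments} and \eqref{continuity} hold for $2\le p<1+2L_A/L_B$.
\end{corollary}

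\begin{proof}
Condition \eqref{Cp} holds throughout this range, with $c_p=2L_A-(p-1)L_B$. After enlarging $f$, the case $p=2$ is (H3).
\end{proof}

\begin{remark}
Corollary \ref{grad} contains \cite[Theorem 3.2]{RSZ}, whose conditions (H2)* and (H4)* imply \HM\ and \HG. That theorem needs three more assumptions: the embedding is compact, $\rho(u)$ grows at most like $\|u\|^\theta$ with $\theta<\alpha$, and $L_B<2L_A/\chi$ for a number $\chi\ge1$ determined by the growth exponents.
\end{remark}

We assume the hypotheses of Theorem \ref{strong} for the rest of this section. To use \eqref{one2}, we must keep the approximations in a ball of $H$, so we cut off the noise. The cut-off must not increase the coefficient $1$ of $\|B(u)-B(v)\|_2^2$ in $D$. A cosine has this property.

\begin{lemma}\label{cut}
For $R>0$ put $\vartheta(u)=\min\{(|u|-R)^+,\pi/2\}$ and $B_R(u)=\cos(\vartheta(u))B(u)$. Then $(A,B_R)$ satisfies \HM, and it satisfies \textup{(H3)} with the same $f$ and $c$.
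\end{lemma}

\begin{proof}
The claim about (H3) is clear. For $b,b'\in L_2$ and $s,s'\in\mathbb R$,
\[
\|b\cos s-b'\cos s'\|_2^2+\|b\sin s-b'\sin s'\|_2^2=\|b-b'\|_2^2+2\big(1-\cos(s-s')\big)(b,b')_{L_2}.
\]
Since $2(1-\cos s)\le s^2$ and $|\vartheta(u)-\vartheta(v)|\le|u-v|$, this gives
\[
\|B_R(u)-B_R(v)\|_2^2\le\|B(u)-B(v)\|_2^2+\|B(u)\|_2\|B(v)\|_2\,|u-v|^2 .
\]
By \eqref{Bloc}, the last term is at most $C_r(m(u)+m(v))|u-v|^2$ for $|u|,|v|\le r$.
\end{proof}

\begin{lemma}\label{cutsol}
For $R>|x|$, the equation with coefficients $(A,B_R)$ has a solution $X^R$ for the given filtration and Wiener process.
\end{lemma}

\begin{proof}
In this proof we write $B$ for $B_R$.

\emph{Step 1: the limit.} We have $\|B(u)-B(v)\|_2^2\le D(u,v)+2\|A(u)-A(v)\|_*\|u-v\|$, so $B$ is continuous on $H_n$ by \HM\ and \HG. By (F2), equation \eqref{gal} has a solution $X_n$ with $W_n=W$.

The noise vanishes on any time interval where $|X_n|\ge R+2$. Almost surely, a continuous local martingale is constant on every interval where its quadratic variation is constant. So on such intervals (F1) and (H3) give $\frac d{dt}|X_n|^2\le f\,(1+|X_n|^2)$. As $|X_n(0)|<R$, Gronwall's inequality yields the deterministic bound
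\[
\sup_{n,t}|X_n(t)|^2\le r^2:=\big(1+(R+2)^2\big)\exp\Big(\int_0^Tf\,dt\Big).
\]
By Lemma \ref{mom}, \HG\ and \eqref{Bloc}, along a subsequence
\[
X_n\wto X\text{ in }L^\alpha(\Omega_T;V),\quad A(X_n)\wto a\text{ in }L^{\alpha'}(\Omega_T;V^*),\quad B(X_n)\wto b\text{ in }L^2(\Omega_T;L_2).
\]
The limits are progressively measurable. Because $|X_n|\le r$, we also have $|X|\le r$ and $X_n\to X$ weakly-$*$ in $L^\infty(\Omega_T;H)$. Further $G_n\wto b$, since $P_n\Psi Q_n\to\Psi$ for every $\Psi\in L^2(\Omega_T;L_2)$. The It\^o integral is a bounded linear map and hence weakly continuous, so Lemma \ref{lin} applies.

\emph{Step 2: Minty's trick.} Let $z=X-\varepsilon1_Sv$, where $0\le\varepsilon\le1$, $\|v\|\le1$ and $S\subseteq\Omega_T$ is measurable. Then $|z|\le r+C$ and $m(z)\le Cm(X)$. By \eqref{one2} there is a constant $C_1$, independent of $n$ and $z$, such that
\begin{equation}\label{sign}
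D(X_n,z)-\kappa|X_n-z|^2\le0,\qquad\text{where }\kappa=C_1m(X)\in L^1(\Omega_T).
\end{equation}
Put $\varphi(t)=\exp(-\int_0^t\kappa\,ds)$. By (F1) and the product rule,
\begin{align*}
J_n&:=\iint\varphi\,\big(2\la A(X_n),X_n\ra+\|B(X_n)\|_2^2-\kappa|X_n|^2\big)\ge\E\,\varphi(T)|X_n(T)|^2-|x|^2,\\
J&:=\iint\varphi\,\big(2\la a,X\ra+\|b\|_2^2-\kappa|X|^2\big)=\E\,\varphi(T)|X(T)|^2-|x|^2 .
\end{align*}
Since $X_n(T)\wto X(T)$, we get $\liminf_nJ_n\ge J$.

Multiply the left side of \eqref{sign} by $\varphi$, integrate and expand. The result is $J_n$ plus terms that are affine in $X_n$, $A(X_n)$ and $B(X_n)$. These terms converge, because $z\in L^\alpha(\Omega_T;V)$, $A(z)\in L^{\alpha'}(\Omega_T;V^*)$, $B(z)\in L^2(\Omega_T;L_2)$ and $\kappa z\in L^1(\Omega_T;H)$. Hence
\[
\iint\varphi\,\big(2\la a-A(z),X-z\ra+\|b-B(z)\|_2^2-\kappa|X-z|^2\big)\le0 .
\]
As $\varphi>0$, the choice $\varepsilon=0$ gives $b=B(X)$. For $\varepsilon>0$, using $\int_0^T\varphi\kappa\,dt\le1$, we get
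\[
2\iint1_S\,\varphi\,\la a-A(X-\varepsilon v),v\ra\le\varepsilon|v|^2 .
\]
Let $\varepsilon\to0$, using (H1), \HG\ and dominated convergence. Since $S$ and $v$ are arbitrary, $a=A(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Take integers $R'>R>|x|$. Both $X^R$ and $X^{R'}$ satisfy \eqref{spde} until one of them first has $H$-norm $R$. By Lemma \ref{stab}, they agree up to that time. Hence they agree on $[0,T]$ on the event $\Omega^R=\{\sup_t|X^R(t)|<R\}$. Lemma \ref{mom} with $p=2$ gives $\PP(\Omega^R)\ge1-CR^{-2}$, where $C$ is independent of $R$ by Lemma \ref{cut}.

So almost surely the paths $X^R$ are eventually equal, and their limit $X$ is adapted. On $\Omega^R$ we have $X=X^R$ and $B(X)=B_R(X^R)$, so the corresponding stochastic integrals agree there. Thus $X$ solves \eqref{spde}. Uniqueness, the moment bounds and the continuity statements follow from Lemmas \ref{mom} and \ref{stab}, exactly as at the end of Section \ref{I}.
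\end{proof}

\section{Applications}

All applications of Theorems 2.6, 2.8 and 3.2 of \cite{RSZ} follow from the results above. The next example uses the extra generality of Part II. Semilinear equations of this type can also be approached by the different method of \cite{AV}.

\begin{example}[Cahn--Hilliard equation in the plane]
Let $H=L^2(\mathbb R^2)$ and $V=H^2(\mathbb R^2)$, with $\|u\|^2=|u|^2+|\Delta u|^2$ and $\alpha=2$. Put $A(u)=-\Delta^2u+\Delta\phi(u)$, where $\phi(s)=s^3-s$. Let $B:V\to L_2$ satisfy
\[
\|B(u)-B(v)\|_2^2\le\ell\,|\Delta(u-v)|^2+C|u-v|^2\qquad\text{with }0\le\ell<2 .
\]
Condition (H1) is clear, and (H3) follows from $\la A(u),u\ra\le-|\Delta u|^2+|u|\,|\Delta u|$. For $|u|,|v|\le r$, Agmon's inequality $\|u\|_{L^\infty}^2\le C|u|\,\|u\|$ gives
\[
|\phi(u)-\phi(v)|^2\le C_r(1+\|u\|^2+\|v\|^2)\,|u-v|^2 .
\]
Taking $v=0$ yields \HG. Young's inequality gives
\[
D(u,v)\le(2-\ell)^{-1}|\phi(u)-\phi(v)|^2+C|u-v|^2,
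\]
which yields \HM. So Theorem \ref{strong} applies, although $V\subseteq H$ is not compact.
\end{example}

\section{Appendix}

We include proofs of two standard lemmas used in Part I. The first is a form of de Acosta's tightness criterion \cite{dA}. The second goes back to Skorokhod; compare \cite[Lemma 2.1]{DGT}.

\begin{lemma}\label{flat}
Let $\xi_n$ be random variables in a separable Banach space $E$. Suppose that for each $\delta>0$ there are random variables $\xi_n'$, all with values in one finite-dimensional subspace, such that $\sup_n\E\|\xi_n'\|_E<\infty$ and $\sup_n\E\|\xi_n-\xi_n'\|_E\le\delta$. Then the laws of the $\xi_n$ are tight.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For each $j\ge1$, Markov's inequality gives a closed ball $F_j$ in a finite-dimensional subspace such that $\PP(\operatorname{dist}(\xi_n,F_j)>1/j)\le\varepsilon2^{-j}$ for all $n$. The set $\bigcap_j\{\operatorname{dist}(\cdot,F_j)\le1/j\}$ is closed and totally bounded, hence compact. It contains each $\xi_n$ with probability at least $1-\varepsilon$.
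\end{proof}

Call $(G,W)$ \emph{admissible} if $G\in L^2(\Omega_T;L_2)$ is progressively measurable for some filtration in which $W$ is a cylindrical Wiener process.

\begin{lemma}\label{stoch}
Fix $t\le T$, and let $(G,W)$ and $(G_n,W_n)$ be admissible.
\begin{itemize}
\item[\textup{(i)}] For a random variable $\xi$ in a Polish space, the law of $(\xi,G,W)$ determines the law of $(\xi,\int_0^tG\,dW)$.
\item[\textup{(ii)}] If $G_n\to G$ in $L^2(\Omega_T;L_2)$ and $W_n\to W$ almost surely, then $\int_0^tG_n\,dW_n\to\int_0^tG\,dW$ in probability and weakly in $L^2(\Omega;H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $[0,T]$ into $k$ equal intervals. Let $S_kG$ vanish on the first interval and equal, on each later one, the mean of $GQ_k$ over the preceding interval. The $S_k$ are linear contractions of $L^2(0,T;L_2)$ and preserve admissibility. They converge strongly to the identity, as one checks on continuous functions. The integral $\int_0^tS_kG\,dW$ is a finite sum, and is a fixed continuous function of the paths $(G,W)$. By the It\^o isometry,
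\[
\E\Big|\int_0^tG\,dW-\int_0^tS_kG\,dW\Big|^2\le\iint\|G-S_kG\|_2^2\longrightarrow0\qquad(k\to\infty).
\]
This proves (i). The right side tends to zero uniformly on compact subsets of $L^2(\Omega_T;L_2)$, and so uniformly along $(G_n)$. For fixed $k$ we have $\int_0^tS_kG_n\,dW_n\to\int_0^tS_kG\,dW$ almost surely. This gives the convergence in probability in (ii). Weak convergence follows because the integrals are bounded in $L^2(\Omega;H)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dA} A. de Acosta, Existence and convergence of probability measures in Banach spaces, \emph{Trans. Amer. Math. Soc.} 152 (1970), 273--298.

\bibitem{AV} A. Agresti and M. Veraar, The critical variational setting for stochastic evolution equations, \emph{Probab. Theory Related Fields} 188 (2024), 957--1015; arXiv:2206.00230.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Physica D} 240 (2011), 1123--1144.

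\bibitem{GS} I. Gy\"ongy and D. \v{S}i\v{s}ka, It\^o formula for processes taking values in intersection of finitely many Banach spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017), 428--455; arXiv:1609.01320.

\bibitem{H} N. Hirano, Nonlinear evolution equations with nonmonotonic perturbations, \emph{Nonlinear Anal.} 13 (1989), 599--609.

\bibitem{HS} M. Hofmanov\'a and J. Seidler, On weak solutions of stochastic differential equations II, \emph{Stoch. Anal. Appl.} 31 (2013), 663--670.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{KM} A. Kumar and M. T. Mohan, Well-posedness of a class of stochastic partial differential equations with fully monotone coefficients perturbed by L\'evy noise, arXiv:2209.06657.

\bibitem{L} W. Liu, Existence and uniqueness of solutions to nonlinear evolution equations with locally monotone operators, \emph{Nonlinear Anal.} 74 (2011), 7543--7561.

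\bibitem{LR} W. Liu and M. R\"ockner, SPDE in Hilbert space with locally monotone coefficients, \emph{J. Funct. Anal.} 259 (2010), 2902--2922.

\bibitem{LR2} W. Liu and M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{MS} J.-L. Menaldi and S. S. Sritharan, Stochastic 2-D Navier--Stokes equation, \emph{Appl. Math. Optim.} 46 (2002), 31--53.

\bibitem{M} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{NS} Neelima and D. \v{S}i\v{s}ka, Coercivity condition for higher order moments for nonlinear SPDEs and existence of solution under local monotonicity, arXiv:1610.05700.

\bibitem{P} E. Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris XI, 1975.

\bibitem{RSZ} M. R\"ockner, S. Shang and T. Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, \emph{Math. Ann.} 390 (2024), 3419--3469; arXiv:2206.01107.

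\bibitem{SZ} G. Shen and H. Zhou, Random attractors for fully locally monotone SPDEs driven by nonlinear multiplicative fractional noise, arXiv:2612.43601.

\bibitem{S} N. Shioji, Existence of periodic solutions for nonlinear evolution equations with pseudo monotone operators, \emph{Proc. Amer. Math. Soc.} 125 (1997), 2921--2929.

\end{thebibliography}

\end{document}
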